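# Long-range interaction restores Heisenberg scaling in critical quantum metrology with uncertain couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Errors in the control parameters of a critical sensor are known to destroy its scaling advantage. In the Kitaev chain, long-range interaction has been reported to help in this situation by increasing the prefactor of the quantum Fisher information (QFI). We prove that it can increase the scaling exponent. We consider a Kitaev ring of $L$ sites whose hopping and pairing decay with exponent $\alpha$, with an independent Gaussian error of fixed relative size on every bond. The peak QFI of the error-averaged ground state grows as $L^2$ for $\alpha<1/2$ and as $L^{3-2\alpha}$ for $1/2<\alpha<1$, however large the errors are. We obtain its exact asymptotic height and shape, and show that a parity measurement attains it. For $\alpha>1$ the QFI is at most linear in $L$ at every temperature. A linear bound also holds for the ground state of any finite-range probe whose couplings all carry such errors.

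## I. Introduction

The precision with which a quantum probe can determine a parameter is limited by its quantum Fisher information (QFI) [1,2]. For $L$ independent particles the QFI is proportional to $L$, which is the standard quantum limit. Critical quantum metrology uses the sensitivity of a ground state near a phase transition to do better [3,4]. Critical Ising and Kitaev chains, for example, reach the Heisenberg scaling $L^2$. For perfectly known couplings, the ultimate limits of ground-state probes, and models that approach them, have recently been identified [5,6].

The same sensitivity makes a critical probe vulnerable to errors in its couplings. Mihailescu, Campbell and Gietka [7] studied the QFI of the ground state averaged over an uncertain coupling. For the Ising and Lipkin–Meshkov–Glick models they concluded that any finite uncertainty removes the scaling advantage at large size. Related work treats weak disorder perturbatively [8] and examines the reliability of averaged Fisher information [9].

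Long-range interactions [10] are a natural candidate for a remedy. They improve dynamical parameter estimation [11], and their use for preparing entangled probe states under disorder has been investigated [12]. The work closest to ours is that of Niu and Wang [13], who studied a Kitaev chain with power-law pairing of exponent $\alpha>1$. They found that a longer range multiplies the critical QFI by a size-independent factor, and they reported numerically that a gain persists when the hopping is uncertain. In their setting the $L^2$ law is still lost at fixed uncertainty. They left the regime $\alpha<1$ open.

Here we show that long-range interaction can preserve the $L^2$ law itself. We let both hopping and pairing be long ranged, and give every bond an independent error of strength $\sigma$. For every fixed $\sigma>0$, the QFI of the averaged ground state with respect to the chemical potential behaves as follows.

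| Exponent | QFI as $L\to\infty$ |
|---|---|
| $0\le\alpha<1/2$ | peak $\simeq\dfrac{1-2\alpha}{\pi(1-\alpha)^2}\,\dfrac{L^2}{\sigma^2}$ |
| $\alpha=1/2$ | peak $\simeq\dfrac{4}{\pi}\,\dfrac{L^2}{\sigma^2\ln L}$ |
| $1/2<\alpha<1$ | peak $\simeq\dfrac{2^{2\alpha-1}}{\pi(1-\alpha)^2\zeta(2\alpha)}\,\dfrac{L^{3-2\alpha}}{\sigma^2}$ |
| $\alpha=1$ | $O(L\ln^4L)$ |
| $\alpha>1$ | $O(L)$ |

Under such errors no finite-range ground-state probe exceeds order $L$, and no probe with pair couplings exceeds order $L^2$. The first row therefore realizes the largest possible separation. We also bound the mixed-state QFI in the setting of Ref. [13], and find a range of uncertainties in which long-range pairing alone gives no asymptotic gain.

Section II introduces the estimation problem and our main tool. Section III describes the model. Section IV A derives general limits, and Secs. IV B and IV C treat $\alpha<1$ and $\alpha\ge1$. Section V concludes.

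## II. Quantum parameter estimation

We describe the errors by a vector $g$ of independent standard Gaussian variables, and write $\mathbb E$ for the average over $g$. The observer knows their distribution but not their values. As in Refs. [7,13], the state available for estimating $\mu>0$ is
$$\bar\rho(\mu)=\mathbb E\,\rho(\mu,g).$$
Its QFI is denoted by $\mathcal F(\mu)$. The variance of a locally unbiased estimator based on one probe is at least $1/\mathcal F$ [1]. We use the standard variational formula
$$\sqrt{\mathcal F}=\sup_{A=A^\dagger}\frac{|\mathrm{Tr}(A\,\partial_\mu\bar\rho)|}{\|A\|_{\bar\rho}},\qquad \|A\|_{\bar\rho}^2=\mathrm{Tr}(\bar\rho A^2).\tag{1}$$
Since $A$ can be shifted by a constant, $\|A\|_{\bar\rho}^2$ may be replaced by the variance of $A$.

Our upper bounds rest on the fact that a change of $\mu$ can be partly imitated by a change of the errors. For a vector field $v(g)$, define
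$$D=\partial_\mu+v\cdot\nabla,\qquad Z[v]=g\cdot v-\nabla\cdot v,$$
where $\nabla$ acts on $g$. Let $\mathcal F_D$ be the QFI of $\rho(\mu,g)$ in the direction $D$.

**Lemma 1.** Suppose that $\rho$ has bounded first derivatives, and that $v$ and its weak derivatives are square integrable. Then
$$\partial_\mu\bar\rho=\mathbb E\big(D\rho-Z[v]\rho\big),\qquad \mathcal F\le\mathbb E\,\mathcal F_D+\mathbb E\,Z[v]^2.\tag{2}$$

*Proof.* The identity is Gaussian integration by parts. Applying Eq. (1) to $\rho$ gives $|\mathrm{Tr}(A\,D\rho)|^2\le\mathcal F_D\,\mathrm{Var}_\rho A$. By the Cauchy–Schwarz inequality,
$$|\mathrm{Tr}\,A(D\rho-Z\rho)|\le(\mathcal F_D+Z^2)^{1/2}(\mathrm{Tr}\,\rho A^2)^{1/2}.$$
Averaging and using Cauchy–Schwarz again proves the bound. ∎

This is a form of the extended convexity of the QFI [14].

We also need to take limits. If $\bar\rho_n\to\bar\rho$ pointwise, $\bar\rho$ is differentiable, and $\mathcal F_n(\mu)\le b(\mu)$ with $b$ continuous, then $\mathcal F\le b$. To see this, integrate $|\mathrm{Tr}(A\partial_\mu\bar\rho_n)|\le\sqrt b\,\|A\|_{\bar\rho_n}$ over an interval, take the limit, and shrink the interval. The averaged ground states below are differentiable for $\mu>0$, as one sees by using the random couplings divided by $\mu$ as integration variables.

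## III. Long-range Kitaev model

We consider the Kitaev chain [15] with long-range hopping and pairing [16], on a periodic ring of $L=2R+1$ sites:
$$H=\mu\sum_j\Big(c_j^\dagger c_j-\frac12\Big)-\frac12\sum_j\sum_{y=1}^R\big(t_{jy}\,c_j^\dagger c_{j+y}+\Delta_{jy}\,c_jc_{j+y}+\mathrm{H.c.}\big).\tag{3}$$
The sign of $\mu$ is opposite to that in Ref. [13], so that the zero-momentum transition lies at positive $\mu$. The couplings are
$$t_{jy}=w_y(t+\sigma\eta_{jy}),\qquad \Delta_{jy}=w_y(\Delta+\sigma\eta'_{jy}),\qquad w_y=\frac{y^{-\alpha}}{N_\alpha},\qquad N_\alpha=\sum_{y=1}^Ry^{-\alpha}.$$
All $\eta_{jy}$ and $\eta'_{jy}$ are independent standard Gaussians. The Kac factor $N_\alpha$ keeps the energy extensive. The parameters $\alpha\ge0$, $t>0$, $\Delta\in\mathbb R$ and $\sigma>0$ are fixed, and constants $C,c>0$ may depend on them.

In terms of the Majorana operators $a_j=c_j+c_j^\dagger$ and $b_j=i(c_j^\dagger-c_j)$,
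$$H=\frac i2\sum_{jk}M_{jk}a_jb_k,\qquad M=\mu-W.$$
Here $W$ has zero diagonal, $W_{j,j+y}=(t_{jy}+\Delta_{jy})/2$ and $W_{j+y,j}=(t_{jy}-\Delta_{jy})/2$. We separate its mean and its fluctuation:
$$W=\bar W+Y,\qquad Y_{jk}=\sigma_{jk}g_{jk},\qquad \sigma_{jk}=\sigma w_{d_{jk}}/\sqrt2\quad(j\ne k).$$
The distance on the ring is $d_{jk}$, and the $g_{jk}$ are independent standard Gaussians. Every row and column of the matrix $(\sigma_{jk}^2)$ sums to $\sigma^2/z$, where
$$z=\Big(\sum_{y=1}^Rw_y^2\Big)^{-1}\tag{4}$$
is an effective coordination number.

The singular value decomposition of $M$ diagonalizes $H$. The quasiparticle energies are the singular values $\varepsilon_1\le\varepsilon_2\le\cdots$. At inverse temperature $\beta$, the fermion parity $\mathcal P=\prod_j(-ia_jb_j)$ has expectation
$$\langle\mathcal P\rangle=\mathrm{sgn}(\det M)\prod_n\tanh(\beta\varepsilon_n/2).\tag{5}$$
For each $\mu$ the ground state is almost surely unique, and its parity is $\mathrm{sgn}\det M$. Parity switches thus occur at real eigenvalues of a nonsymmetric matrix, as in Ref. [17].

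If $\varepsilon_2>\varepsilon_1$, the lowest state of each parity sector is separated from the rest of that sector by at least $\varepsilon_2-\varepsilon_1$. In a quasiparticle Fock state, the perturbation $DH$ has variance at most $\|DM\|_{\rm HS}^2/2$, where HS denotes the Hilbert–Schmidt norm. First-order perturbation theory therefore gives, for the lowest state of either sector,
$$\mathcal F_D\le\frac{2\|DM\|_{\rm HS}^2}{(\varepsilon_2-\varepsilon_1)^2}.\tag{6}$$

## IV. Results and discussions

### A. Limits imposed by uncertain couplings

We begin with a benchmark that does not depend on the model.

**Proposition 1.** Let $H=\mu V+\sum_{e=1}^KJ_eh_e$, where $V$ and $h_e$ are arbitrary Hermitian operators. Let the $J_e$ be independent Gaussians with means $\bar J_e$ and variances $\sigma_e^2$. The averaged ground state satisfies
$$\mu^2\mathcal F\le\sum_{e=1}^K\big(\bar J_e^2/\sigma_e^2+2\big).\tag{7}$$

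*Proof.* The normalized ground-space projector depends only on the ratios $J_e/\mu$. Hence $\bar\rho$ is prepared from these classical variables by a map that does not depend on $\mu$. Its QFI cannot exceed their Fisher information, which is the right side of Eq. (7) divided by $\mu^2$. ∎

The proof combines classical simulation [18] with the idea behind the Chayes–Chayes–Fisher–Spencer bound for disordered critical points [19].

At fixed $\mu$ and fixed relative errors, Eq. (7) gives $\mathcal F=O(K)$. Finite-range probes have $K=O(L)$, whatever their dimension, interactions or type of transition. Probes with pair couplings have $K=O(L^2)$.

Next we examine the setting of Ref. [13]. That chain has antiperiodic boundary conditions, even $L$, and exactly known pairing. Its nearest-neighbor hopping $t$ is a single Gaussian variable of mean $\bar t$ and variance $\sigma_t^2$.

The ground state is a product of $L/2$ qubits, labeled by $k=(2n+1)\pi/L\in(0,\pi)$. Their Bloch vectors are parallel to $(f_k,0,x_k)$, where
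$$x_k=\mu+t\cos k,\qquad f_k=\sum_{y=1}^{L-1}\frac{\sin ky}{\min(y,L-y)^\alpha}.$$

**Proposition 2.** For this chain, and for any other real pairing function $f_k$,
$$\mu^2\mathcal F\le\bar t^{\,2}/\sigma_t^2+2+L/8.\tag{8}$$
For power-law pairing with $1<\alpha\le\infty$ and $\bar t=\mu$, one has $\sigma_t^2\mathcal F\to1$ whenever $L\sigma_t\to\infty$ and $L\sigma_t^2\to0$.

*Proof.* Apply Lemma 1 with $D=\partial_\mu+(t/\mu)\partial_t$. Then $\mu^2\mathbb EZ^2=\bar t^{\,2}/\sigma_t^2+2$. Since $Dx_k=x_k/\mu$,
$$\mu^2\mathcal F_D=\sum_k\frac{f_k^2x_k^2}{(x_k^2+f_k^2)^2}\le\frac L8.$$
This proves Eq. (8). Vanishing $f_k$ are covered by taking a limit.

For the lower bound, put $q=\pi-k$. For small $q$, Abel summation of the tail gives
$$f_k=-2\,\mathrm{Im}\,\mathrm{Li}_\alpha(-e^{iq})+O(L^{-\alpha}).$$
The first term is analytic at $q=0$, with slope $2\sum_{y\ge1}(-1)^{y+1}y^{1-\alpha}>0$. Thus $cq\le f_k\le Cq$ for all small allowed $q$ and large $L$.

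Set $q_0=\sigma_t\sqrt{L\sigma_t}$, so that $\sigma_t\ll q_0\ll1$. Let $A$ be the sum of the Pauli operators $\tau_k^z$ over the $n\asymp Lq_0$ modes with $q_0\le q\le2q_0$. Let $\Sigma=\sum1/f_k\asymp L$, with the sum over the same modes.

For these modes $x_k=\mu-t+t(1-\cos q)$, so $\max_k|x_k|/f_k\to0$ in probability. Since $\partial_\mu\langle\tau_k^z\rangle=f_k^2/(x_k^2+f_k^2)^{3/2}$, bounded convergence gives $\partial_\mu\mathbb E\langle A\rangle=\Sigma[1+o(1)]$.

We also have $|\partial_t\langle A\rangle|\le\Sigma$. The Gaussian Poincaré inequality therefore bounds the total variance of $A$ by $n+\sigma_t^2\Sigma^2$. Finally, $n/(\sigma_t^2\Sigma^2)\asymp(L\sigma_t)^{-1/2}\to0$. Equation (1) yields $\sigma_t^2\mathcal F\ge1-o(1)$, which matches Eq. (8). ∎

Reference [13] identifies $\mathcal F$ with the average of the pure-state QFI, $\sum_kf_k^2/(x_k^2+f_k^2)^2$. That average is only an upper bound, and it is not tight. At fixed $\sigma_t$, the values of $t$ with $|x_k|\le f_k$ contribute at least $c/q$ for each small $q$. The average therefore grows at least as $L\ln L$, in contrast with Eq. (8).

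The true QFI of that chain never beats linear scaling at fixed uncertainty. In the window of Proposition 2 it is asymptotically independent of $\alpha$.

### B. Role of $\alpha$ in the strong long-range regime

We return to the ring (3). Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and define
$$s=\frac{\sigma}{\sqrt{Lz}},\qquad G(x)=\frac{\varphi(x)^2}{\Phi(x)\Phi(-x)},\qquad\gamma=(1-\alpha)t.$$

**Theorem 1.** Let $0\le\alpha<1$. There are deterministic numbers $\mu_L\to t$ such that the averaged ground state satisfies
$$s^2\mathcal F(\mu)=G\Big(\frac{\mu-\mu_L}{s}\Big)+o(1),\tag{9}$$
uniformly for $|\mu-t|\le\gamma/8$. The classical Fisher information of a measurement of $\mathcal P$ obeys the same formula.

The maximum of $G$ is $G(0)=2/\pi$, so the peak height is $2Lz/(\pi\sigma^2)$. Evaluating the sums in Eq. (4) gives the first three rows of the table in Sec. I.

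The proof has four steps. Steps 1 and 2 show that the transition point fluctuates only on the scale $s$. Steps 3 and 4 show that the parity carries all the information at leading order.

The isolated level in Step 1 reflects the discrete spectrum of strong long-range systems [20]. Gaussian fluctuations of such outliers are known in other random-matrix ensembles [21,22]. We derive the version needed here.

**Step 1: an isolated eigenvalue.** The matrix $\bar W$ is circulant, and hence normal. Its eigenvalues are
$$\lambda_k=\sum_yw_y(t\cos ky+i\Delta\sin ky),\qquad k\in\frac{2\pi}{L}\{0,\dots,L-1\}.$$
The eigenvalue $\lambda_0=t$ has the eigenvector $u=L^{-1/2}(1,\dots,1)^T$. For $k\ne0$, the inequalities $w_y\ge w_R\ge(1-\alpha)/R$ give
$$t-\mathrm{Re}\,\lambda_k\ge tw_R\sum_{y=1}^R(1-\cos ky)=tw_RL/2\ge\gamma.$$

Consider an $L\times L$ matrix with independent centered Gaussian entries whose variances sum to at most $b$ in each row and column. Its norm exceeds $\delta$ with probability at most $2Le^{-\delta^2/2b}$ [23]. We take $\delta=z^{-1/4}$ and obtain
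$$\Pr(\|Y\|>\delta)\le2L\,e^{-\sqrt z/2\sigma^2}.$$
Since $z$ grows at least as a positive power of $L$, this probability is smaller than every power of $1/L$. We call such quantities negligible.

Let $\chi$ equal 1 for $\|Y\|\le\delta$, equal 0 for $\|Y\|\ge2\delta$, and be linear in $\|Y\|$ in between. It is supported on the convex set $\Omega=\{\|Y\|\le2\delta\}$. Terms containing $1-\chi$ or $\nabla\chi$, multiplied by polynomially bounded factors, have negligible moments.

On $\Omega$, for large $L$, the resolvent of $W$ is uniformly bounded on the circle of radius $\gamma/2$ about $t$. This circle encloses exactly one eigenvalue $\lambda$, which is therefore real. Its spectral projector $\Pi$ and reduced resolvent $S=(\lambda-W)^{-1}(1-\Pi)$ satisfy
$$\|\Pi-uu^T\|\le C\delta,\qquad\|S\|\le C,\qquad d\lambda=\mathrm{Tr}(\Pi\,dY),\qquad d\Pi=S\,dY\,\Pi+\Pi\,dY\,S.\tag{10}$$

By normality of $\bar W$, we have $|\lambda-t|\le2\delta$, and all other eigenvalues have real part at most $t-\gamma+2\delta$. The singular values of $M$ differ from those of $\mu-\bar W$ by at most $2\delta$. Hence, on $\Omega$ and for $|\mu-t|\le\gamma/8$,
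$$\mathrm{sgn}\det M=\mathrm{sgn}(\mu-\lambda),\qquad\varepsilon_2-\varepsilon_1\ge\gamma/2.\tag{11}$$

**Step 2: fluctuations of the transition point.** The variable $\xi=u^TYu/s$ is a standard Gaussian. We claim that, for some deterministic $\mu_L\to t$,
$$(\lambda-\mu_L)/s-\xi\to0\quad\text{in probability}.\tag{12}$$

Write $\Pi=rl^T/\kappa$, with $r=\Pi u$, $l=\Pi^Tu$ and $\kappa=u^T\Pi u=1+O(\delta)$. We first show that $r$ and $l$ are close to $u$ in the $\ell^4$ norm. By Eq. (10),
$$\frac{\partial r_i}{\partial g_{jk}}=\sigma_{jk}\big[S_{ij}r_k+\Pi_{ij}(Su)_k\big].$$
Using $\sigma_{jk}^2\le\sigma^2/z$ in the second term, we find
$$|\nabla r_i|^2\le2\sum_{jk}S_{ij}^2\sigma_{jk}^2r_k^2+\frac Cz\,r_i^2.$$
The matrices $(S_{ij}^2)$ and $(\sigma_{jk}^2)$ have row and column sums at most $C$ and $\sigma^2/z$, respectively. These numbers also bound their operator norms. Therefore
$$\sum_i|\nabla r_i|^4\le Cz^{-2}\|r\|_4^4.$$

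For a random vector $h$, put $[h]_4=(\mathbb E\|h\|_4^4)^{1/4}$. We apply the Gaussian Poincaré inequality $\mathbb E|f-\mathbb Ef|^4\le C\,\mathbb E|\nabla f|^4$ [24] to each component of $\chi r$. This gives
$$[\chi r-\mathbb E\chi r]_4\le Cz^{-1/2}[\chi r]_4+\text{negligible}.$$
The distribution of $W$ is invariant under translations of the ring, so $\mathbb E\chi r=\mathbb E(\chi\kappa)\,u=[1+o(1)]u$. The triangle inequality and $z\to\infty$ now yield
$$[\chi r-u]_4=o(\|u\|_4).$$
The same argument applied to $W^T$ gives this estimate for $l$.

For any vectors $p$ and $q$,
$$\sum_{jk}\sigma_{jk}^2p_j^2q_k^2\le(\sigma^2/z)\|p\|_4^2\|q\|_4^2.$$
We apply this to both terms of $l_jr_k/\kappa-u_ju_k=(l_j/\kappa-u_j)r_k+u_j(r_k-u_k)$. Since $\|u\|_4^4=1/L$, we obtain
$$\mathbb E\,\chi^2|\nabla(\lambda-s\xi)|^2=\mathbb E\,\chi^2\sum_{jk}\sigma_{jk}^2\Big(\frac{l_jr_k}{\kappa}-u_ju_k\Big)^2=o(s^2).$$
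By the ordinary Poincaré inequality, $f=\chi\,(\lambda-t-s\xi)$ has variance $o(s^2)$. Also $|f|\le4\delta$. Equation (12) follows with $\mu_L=t+\mathbb Ef$.

**Step 3: the derivative of the averaged state.** We use $\xi$ as one of an orthonormal set of coordinates for $g$. Then $\partial_\xi Y=sB$, where $B_{jk}=z\sigma_{jk}^2/\sigma^2$. The matrix $B$ is doubly stochastic, so $\|B\|=1$ and $Bu=u$. Both $\Pi-uu^T$ and $d\Pi$ have rank at most two. Equation (10) therefore gives, on $\Omega$,
$$\partial_\xi\lambda=s[1+O(\delta)],\qquad\partial_\xi^2\lambda=O(s^2).\tag{13}$$

Split $\bar\rho=\mathbb E[\chi\rho]+\mathbb E[(1-\chi)\rho]$. In the second term, use $W/\mu$ as the integration variable. The $\mu$ derivative then acts only on the Gaussian density and on $\chi$. It has the form $\mathbb E[Z'\rho]$ with $\mathbb EZ'^2$ negligible.

In the first term, Eq. (11) gives
$$\rho=\Theta(\mu-\lambda)\rho_++\Theta(\lambda-\mu)\rho_-.$$
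Here $\Theta$ is the step function, and $\rho_\pm$ are the lowest states of the two parity sectors, which are smooth on $\Omega$. Choose
$$D=\partial_\mu+v\,\partial_\xi,\qquad v=1/\partial_\xi\lambda.$$
Then $D(\mu-\lambda)=0$, so $D$ annihilates every smooth approximation of the two step functions. Integrating by parts and removing the smoothing, we obtain
$$\partial_\mu\mathbb E[\chi\rho]=\sum_\pm\mathbb E\big[\chi\,\Theta(\pm(\mu-\lambda))\,D\rho_\pm\big]-\mathbb E[Z\rho],\qquad Z=\xi\chi v-\partial_\xi(\chi v).$$

By Eq. (13), $sZ-\xi\to0$ in mean square. The matrix $DM=1-vsB$ has bounded norm, so Eqs. (6) and (11) give $\mathcal F_D\le CL$ for $\rho_\pm$. This is $o(s^{-2})$, because $z\to\infty$.

Write $\langle A\rangle_g=\mathrm{Tr}[A\rho(\mu,g)]$. Estimating each term by Cauchy–Schwarz, as in Lemma 1, we conclude that
$$s\,\mathrm{Tr}(A\,\partial_\mu\bar\rho)=-\mathbb E\big[\xi\langle A\rangle_g\big]+o(1)\|A\|_{\bar\rho},\tag{14}$$
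uniformly in $A$ and $\mu$.

**Step 4: optimality of the parity.** Let $x=(\mu-\mu_L)/s$. By Eqs. (11) and (12), the parity equals $\mathrm{sgn}(x-\xi)$ with probability $1-o(1)$, uniformly in $x$.

Let $m$ be the conditional mean of $\xi$ given this sign. It equals $m_+=-\varphi(x)/\Phi(x)$ for $\xi<x$, and $m_-=\varphi(x)/\Phi(-x)$ for $\xi>x$. Hence
$$\mathbb Em^2=\mathbb E[\xi m]=G(x).$$

For the lower bound, let $A$ take the value $m_\pm$ on the sector $\mathcal P=\pm1$. For bounded $x$, both $\mathbb E[\xi\langle A\rangle_g]$ and $\|A\|_{\bar\rho}^2$ equal $G(x)+o(1)$. By Eq. (14), the parity measurement has Fisher information at least $s^{-2}[G(x)-o(1)]$. This is uniform in all $x$, since $G(x)\to0$ as $|x|\to\infty$.

For the upper bound, construct $g'$ from $g$ by redrawing $\xi$ as $\xi'$, conditioned to lie on the same side of $x$. The pair $(g,g')$ is exchangeable, and $\mathbb E[\xi'\mid g]=m$. Therefore
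$$\mathbb E[\xi\langle A\rangle_g]=\mathbb E[m\langle A\rangle_g]+\tfrac12\,\mathbb E\big[(\xi-\xi')(\langle A\rangle_g-\langle A\rangle_{g'})\big].\tag{15}$$
The first term has modulus at most $\sqrt{G(x)}\,\|A\|_{\bar\rho}$.

Let $\psi$ and $\psi'$ be the two ground states, and let $d\le\sqrt2$ be their distance, minimized over the relative phase. Then
$$|\langle A\rangle_g-\langle A\rangle_{g'}|\le d\,(\|A\psi\|+\|A\psi'\|).$$
So the second term of Eq. (15) has modulus at most $\{\mathbb E[(\xi-\xi')^2d^2]\}^{1/2}\|A\|_{\bar\rho}$.

With probability $1-o(1)$, both $g$ and $g'$ lie in $\Omega$ and give the same parity. The segment between them also lies in $\Omega$. Integrating Eq. (6) along it gives
$$d\le Cs\sqrt L\,|\xi-\xi'|=C\sigma z^{-1/2}|\xi-\xi'|.$$
Thus $d\to0$ in probability. Since $d$ and the fourth moment of $\xi-\xi'$ are bounded, the second term of Eq. (15) is $o(1)\|A\|_{\bar\rho}$. Equations (1) and (14) give $s^2\mathcal F\le G(x)+o(1)$, which completes the proof. ∎

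The optimal measurement requires only counting fermions modulo two. Its performance does not come from rare realizations. By Eq. (12), a single readout of one device with frozen errors distinguishes $\mu_L+xs$ from $\mu_L-xs$ with error probability $\Phi(-x)+o(1)$, for any fixed $x>0$.

The scaling also survives at low positive temperature.

**Corollary 1.** Let $0\le\alpha<1$ and $\beta\ge1/s$. For large $L$, the averaged Gibbs state has $\mathcal F\ge c/s^2$ at some $\mu$ with $|\mu-\mu_L|\le s$.

*Proof.* On $\Omega$, the factors with $n\ge2$ in Eq. (5) multiply to $1-o(1)$. Also $M^{-1}=\Pi/(\mu-\lambda)+O(1)$, so $\varepsilon_1=|\mu-\lambda|[1+o(1)]$. By Eq. (12), the mean parity at $\mu=\mu_L\pm s$ is
$$\pm\,\mathbb E\tanh[\beta s(1-\xi)/2]+o(1).$$
This expectation equals $\int_0^\infty\tanh(\beta sy/2)[\varphi(y-1)-\varphi(y+1)]\,dy$, which is positive and increasing in $\beta s$. The mean value theorem and Eq. (1) with $A=\mathcal P$ prove the claim. ∎

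For $\alpha<1/2$, a temperature of order $1/L$ therefore suffices. This is the same order as the gap of the error-free critical chain of Ref. [13].

Theorem 1 also shows that Proposition 1 has the optimal order for every large coordination number. Divide $L$ sites into independent rings of $\ell$ sites, each with $\alpha=0$. This probe has $K=L(\ell-1)$ couplings. By additivity, its peak QFI is $\simeq L\ell/(\pi\sigma^2)$ for large $\ell$.

### C. Role of $\alpha$ in the weak long-range regime

For $\alpha>1$ the ring still has $L(L-1)$ independent couplings, so Proposition 1 allows a QFI of order $L^2$. We now show that no measurement can extract that much information from the weak distant bonds.

**Theorem 2.** For large $L$, all $\mu>0$ and all $0<\beta\le\infty$, the averaged Gibbs or ground state of the ring (3) satisfies
$$\mathcal F\le CL\,N_\alpha^2\,(1+\mu^2N_\alpha^2),\tag{16}$$
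where $C$ does not depend on $L$, $\mu$ or $\beta$. For bounded $\mu$, this is $O(L)$ when $\alpha>1$ and $O(L\ln^4L)$ when $\alpha=1$.

The proof needs no spectral gap. We combine the change of $\mu$ with a change of the errors, chosen so that the total effect is a unitary rotation of the operators $a_j$.

*Proof.* Multiply $H$ by $N_\alpha$, and rescale $\mu$ and $\beta$ accordingly. It then suffices to prove $\mathcal F\le CL(1+\mu^2)$ for $w_y=y^{-\alpha}$. We take $\beta<\infty$, since the ground state follows by the limit argument of Sec. II.

**Step 1: local rotations.** Let $\Lambda_i=\{i,\dots,i+400\}$. For each site $i$ we construct a real antisymmetric matrix $X^{(i)}$ with four properties:

- (a) It is supported on $\Lambda_i\times\Lambda_i$ and depends only on the entries of $W$ in that block.
- (b) Its row sums vanish.
- (c) It satisfies $(X^{(i)}W)_{jj}=-\delta_{ij}$ for all $j$.
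- (d) Its entries and their weak first derivatives have fourth moments bounded independently of $L$.

Divide $\Lambda_i\setminus\{i\}$ into 100 groups of four sites, and add $i$ to each group. The resulting five-site sets, labeled by $q$, share no bond.

On each set, the antisymmetric matrices with zero row sums form a six-dimensional space. The map $X\mapsto\mathrm{diag}(XW)$ is represented by a $5\times6$ matrix $T_q$ that is linear in $W$. Put $p_q=\det(T_qT_q^T)\ge0$, a polynomial of degree 10.

This polynomial is not identically zero. If $W$ is the cyclic permutation of the five sites, $T_q$ returns the entries of $X$ on the edges of a pentagon. These entries can be prescribed freely. Indeed, the row sums they produce add up to zero, and can be canceled using the other five edges, which form a connected graph. So $T_q$ is onto for this $W$.

Let $X_q$ be the antisymmetric matrix with coordinates $-T_q^T\,\mathrm{adj}(T_qT_q^T)\,e_i$, where $e_i$ is the unit vector of site $i$. It is polynomial in $W$, and $\mathrm{diag}(X_qW)=-p_qe_i$. Then
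$$X^{(i)}=\frac1Q\sum_qX_q,\qquad Q=\sum_qp_q,$$
has properties (a)–(c) almost surely.

By the Carbery–Wright inequality [25], a nonzero polynomial $p$ of degree $n$ in Gaussian variables obeys $\Pr(|p|\le\epsilon)\le C_p\,\epsilon^{1/n}$. The 100 variables $p_q$ are independent, and their distributions do not depend on $L$. Hence $\Pr(Q\le\epsilon)\le C\epsilon^{10}$ and $\mathbb EQ^{-9}<\infty$.

The entries of $X^{(i)}$ and their derivatives are polynomials divided by $Q^2$, so Hölder's inequality bounds their fourth moments. Replacing $Q$ by $Q+\epsilon$ and letting $\epsilon\to0$ shows that these derivatives are also weak derivatives. This proves (d).

**Step 2: the compensating change of the errors.** Let $X=\sum_iX^{(i)}$. In Lemma 1 choose $v=\sum_iv^{(i)}$, where
$$v^{(i)}_{jk}=\frac{[X^{(i)}(W-\mu)]_{jk}}{\sigma_{jk}}\qquad(j\ne k).$$
Then $DM=XM$. Off the diagonal this is the definition of $v$, and on the diagonal it is property (c).

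It follows that $DH=[\Gamma,H]$ and $D\rho=[\Gamma,\rho]$, with $\Gamma=\frac14\sum_{jk}X_{jk}a_ja_k$. In the Gibbs state $\langle a_ja_k\rangle=\delta_{jk}$, so Wick's theorem gives
$$\mathcal F_D\le4\langle\Gamma^\dagger\Gamma\rangle=\tfrac12\|X\|_{\rm HS}^2.$$
By (a) and (d), $\mathbb E\mathcal F_D\le CL$.

**Step 3: the statistical cost.** Each $Z_i=Z[v^{(i)}]$ has mean zero and depends only on the rows of $g$ indexed by $\Lambda_i$. Terms with disjoint blocks are independent, so
$$\mathbb EZ[v]^2\le CL\max_i\mathbb EZ_i^2.$$
It remains to show that $\mathbb EZ_i^2\le C(1+\mu^2)$.

The columns $k\in\Lambda_i$ contribute a bounded number of terms to $Z_i$. By (d), each has second moment at most $C(1+\mu^2)$.

For $k\notin\Lambda_i$, we have $\partial v_{jk}^{(i)}/\partial g_{jk}=X^{(i)}_{jj}=0$. Using (b) and antisymmetry, column $k$ contributes
$$Z_{ik}=\sum_{j,n\in\Lambda_i}X^{(i)}_{jn}\,\frac{\bar W_{nk}-\bar W_{jk}}{\sigma_{jk}}\,g_{jk}+\sum_{\substack{j,n\in\Lambda_i\\ j<n}}X^{(i)}_{jn}\Big(\frac{\sigma_{nk}}{\sigma_{jk}}-\frac{\sigma_{jk}}{\sigma_{nk}}\Big)g_{jk}g_{nk}.$$

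Across the block, a power law changes by a relative amount $O(1/d_{ik})$. The deterministic coefficients in both sums are therefore $O(1/d_{ik})$. The only exception is a bounded number of columns opposite the block, where the mean pairing changes sign. There the coefficients are $O(1)$.

Given $X^{(i)}$, the variables $Z_{ik}$ are independent and centered. Consequently,
$$\mathbb E\Big(\sum_{k\notin\Lambda_i}Z_{ik}\Big)^2\le C\,\mathbb E\|X^{(i)}\|_{\rm HS}^2\Big(1+\sum_{y\ge1}y^{-2}\Big)\le C.$$
Lemma 1 now gives $\mathcal F\le CL(1+\mu^2)$. ∎

## V. Conclusions

When every coupling of the Kitaev ring carries an independent error, the interaction range determines the scaling of the attainable precision. For $\alpha<1$ the transition point averages over about $Lz$ bonds, and the peak QFI is $2Lz/(\pi\sigma^2)$. This is superlinear throughout the regime. For $\alpha<1/2$ it has the largest order that pair couplings permit. For $\alpha>1$ the QFI is at most linear, so $\alpha=1$ is the threshold for a power-law advantage. The leading term does not depend on $\Delta$, which identifies long-range hopping as the resource.

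The advantage requires the bond errors to be independent. An uncertain factor common to all couplings acts as a single uncertain coupling, and bounds the QFI by a constant through the argument of Proposition 1. Independent on-site errors of variance $\sigma_\mu^2$ add directly to the signal and give $\mathcal F\le L/\sigma_\mu^2$ for any range.

As in Refs. [7,13], our figure of merit is the QFI of an equilibrium state as a function of size. Reaching that state here requires exchanging fermions with a reservoir, and we have not counted the equilibration time. For $\alpha\ge1$ we have proved upper bounds only, and their proof uses Gaussian errors of equal strength on hopping and pairing. The exact logarithm at $\alpha=1$, other error distributions, and interacting long-range spin chains remain open.
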